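# Exact Statistics of Bound Pairs after a Quench in the Attractive Gaudin-Yang Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the bound pairs produced when spin-1/2 fermions with contact attraction are released on a line. The operator that removes one outgoing pair is constructed as an explicit matrix product with a four-dimensional auxiliary space. Every correlation function of the pairs is the squared norm of a product of these operators acting on the initial state, for any particle number, polarization and coupling. For two oppositely polarized clouds we evaluate all of these functions and obtain the full counting statistics. For an array of wave packets with arbitrary spins, the densities of pairs and of unpaired atoms follow from a recursion of 2×2 matrices. We sum it for a single impurity and for infinite Néel and random arrays. No expansion in the coupling or string hypothesis is used.

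## I. Introduction

Two-component Fermi gases can be confined to one dimension with a tunable attraction [1]. They are described by the Gaudin-Yang model [2,3], whose excitations are single atoms and singlet pairs [4]. When such a gas is released, atoms and pairs separate according to their velocities. The outcome of the quench is then described by the number of pairs and their momenta.

Guan and Andrei [5] treated this problem by extending the contour representation of Yudson [6,7] to the nested Bethe Ansatz. They argued that the contours contain bound states of three or more fermions. They also computed observables for one impurity in an array of wave packets, to leading order in the product of coupling and packet width. Several impurities, and initial states with overlapping atoms, were left open.

Other approaches reach different situations. The quench action method gives the stationary pair density for an integrable condensate of molecules [8], and the string densities of an attractive Bose gas prepared in a condensate [9]. Expansions and cloud collisions have been simulated [10,11], and the dynamics of one attractive impurity on a ring has been computed by summing over eigenstates [12]. Contour propagators have been applied to repulsive Bose arrays [13] and recently constructed for the Hubbard model [14]. To our knowledge, none of these gives the exact distribution of pairs released from a localized state with arbitrary numbers of up and down spins.

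We obtain that distribution here. The main results are:

1. A formula for all pair correlation functions, valid for every initial state of bounded support, including states with overlapping atoms.
2. Its complete evaluation for two oppositely polarized clouds.
3. The exact densities of pairs and unpaired atoms for an array with any spin pattern.

Section II reviews the model. Section III separates the bound states from the contour integral and shows that the longer strings proposed in [5] have zero weight. Section IV introduces the pair operator and proves the central theorem. Section V applies it to the quenches, and Section VI concludes.

## II. The Attractive Gaudin-Yang Model

The Hamiltonian is

$$H=-\sum_j\partial_j^2-2\kappa\sum_{i<j}\delta(x_i-x_j),\qquad \kappa>0, \tag{2.1}$$

where $\kappa=-c$ in the convention of the Bethe equations of [5]. A fermionic state is a function $\phi$ on $\Omega_N=\{x_1<\dots<x_N\}$ with values in $(\mathbb C^2)^{\otimes N}$. Let $P_j$ exchange spins $j$ and $j+1$. The interaction imposes

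$$(1+P_j)\phi=0,\qquad (1-P_j)(\partial_{j+1}-\partial_j+\kappa)\phi=0\qquad\text{at }x_j=x_{j+1}. \tag{2.2}$$

These conditions say that exchanging neighbouring momenta $k_j,k_{j+1}$ of a plane wave multiplies its amplitude by $Y_j(k_j-k_{j+1})$, where

$$Y_j(u)=\frac{i\kappa-uP_j}{u-i\kappa}. \tag{2.3}$$

This matrix obeys the Yang-Baxter equation [3] and equals $-1$ on triplets. It satisfies $Y(0)=-1$, $Y(u)Y(-u)=1$ and $Y(u)^\dagger=Y(-\bar u)$.

For a reordering $k'$ of a list $k$, let $A(k',k)$ be the corresponding product of $Y$'s. It has one factor $Y(k_i-k_l)$ for each $i<l$ whose order is reversed. The Bethe wavefunction is

$$\Psi_k(x)=\sum_{k'}e^{ik'\cdot x}A(k',k),\qquad \Psi_k=\Psi_{k'}A(k',k). \tag{2.4}$$

Put $p^\pm=p\pm i\kappa/2$ and $s=(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$. A state with $m$ pairs and $n=N-2m$ unpaired atoms has

$$\mathbf k=(k_1,\dots,k_n,p_1^-,p_1^+,\dots,p_m^-,p_m^+),$$

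with all $k_j$ and $p_a$ real and distinct. Its wavefunction is

$$\Phi_{k,p}(x)v=\frac{(2\kappa)^{m/2}}{(2\pi)^{(n+m)/2}}\,\Psi_{\mathbf k}(x)\,(v\otimes s^{\otimes m}),\qquad v\in(\mathbb C^2)^{\otimes n}. \tag{2.5}$$

Since $Y(-i\kappa)s=0$, only orderings in which each $p_a^-$ precedes $p_a^+$ occur. Every term is therefore bounded in $x$.

The identity $\chi_1s_{23}-\chi_2s_{13}+\chi_3s_{12}=0$, valid for any spinor $\chi$, gives

$$Y_2(k-p^+)\,Y_1(k-p^-)\,(\chi\otimes s)=\frac{k-p^-}{k-p^+}\;s\otimes\chi . \tag{2.6}$$

Thus a pair passes an atom with a pure phase. Applying (2.6) twice shows that the same is true of two pairs.

## III. Yudson Representation and Bound States

The spectrum found in this section is the one expected from [2–4], and the method is that used for bosons in [15–18]. We give the derivation because we need the exact weights and because the conclusion differs from that of [5].

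### A. Contour representation

Take $\phi\in C_c^\infty(\Omega_N)$ and let $\hat\phi(k)=\int e^{-ik\cdot y}\phi(y)\,dy$. Let $\Gamma$ consist of horizontal lines with $\operatorname{Im}(k_j-k_{j+1})>\kappa$. The Yudson representation reads

$$\phi(x)=\int_\Gamma\frac{d^Nk}{(2\pi)^N}\,\Psi_k(x)\hat\phi(k). \tag{3.1}$$

To prove it, note that on $\Gamma$, for $i<l$,

$$Y(k_i-k_l)=-P+\kappa(1-P)\int_0^\infty e^{\kappa t}e^{i(k_i-k_l)t}\,dt .$$

Consider an ordering that puts index $i$ at position $\pi(i)$. Its contribution is a superposition of values $\phi(y)$ with

$$y_i=x_{\pi(i)}+\sum_{l>i}t_{il}-\sum_{l<i}t_{li},\qquad t_{il}\ge0, \tag{3.2}$$

where the sums run over reversed pairs.

The index $i$ placed first crosses only smaller indices, so $y_i\le x_1$. Index 1 crosses only larger ones, so $y_1\ge x_1$. If $i\ne1$, then $y\notin\Omega_N$ and the term vanishes. Repeating the argument leaves only the identity ordering, which gives (3.1).

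### B. Separation of the bound states

Define $(U_m\phi)(k,p)=\int_{\Omega_N}\Phi_{k,p}^\dagger\,\phi$.

**Proposition 1.** Let $F$ be a symmetric entire function that is bounded on horizontal strips. Then

$$\int_\Gamma\frac{d^Nk}{(2\pi)^N}F(k)\Psi_k\hat\phi(k)=\sum_m\frac1{n!\,m!}\int d^nk\,d^mp\;F(\mathbf k)\,\Phi_{k,p}\,(U_m\phi)(k,p). \tag{3.3}$$

*Proof.* We use the residue expansion of [18, Sec. 5]. If $f$ is entire and rapidly decreasing in horizontal strips, then

$$\int_\Gamma\frac{d^Nk}{(2\pi)^N}\prod_{i<j}\frac{k_i-k_j}{k_i-k_j-i\kappa}\,f(k)=\sum_{\lambda\vdash N}\frac{\kappa^N}{\prod_j m_j!}\int_{\mathbb R^\ell}\frac{d^\ell q}{(2\pi)^\ell}\,\det\!\left[\frac1{\frac\kappa2(\lambda_a+\lambda_b)-i(q_a-q_b)}\right]f^{\rm sym}. \tag{3.4}$$

Here $\lambda$ has $\ell$ parts, of which $m_j$ equal $j$. The function

$$f^{\rm sym}(k)=\sum_{k'}\prod_{i<j}\frac{k'_j-k'_i-i\kappa}{k'_j-k'_i}\,f(k')$$

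is evaluated on strings of lengths $\lambda_a$, spacing $i\kappa$ and real centres $q_a$. In [18] the variables are $-ik/\kappa$, and the lowest member of each string lies on the contour. Centring the strings crosses no pole, because the denominators in the determinant keep positive real parts.

Choose $f=F\,\Psi_k\hat\phi\,\prod_{i<j}(k_i-k_j-i\kappa)/(k_i-k_j)$. It is entire because $\Psi_k$ vanishes at $k_i=k_j$. To see this, make the two entries adjacent in (2.4) and use $Y(0)=-1$. We obtain

$$f^{\rm sym}=F\prod_{i\ne j}\frac{k_i-k_j-i\kappa}{k_i-k_j}\sum_{k',k''}e^{ik''\cdot x}A(k'',k')\hat\phi(k'). \tag{3.5}$$

Take distinct centres. The prefactor has one simple zero for each two neighbouring members of a string. A term survives only if $A(k'',k')$ cancels all these zeros. Hence every string must descend in imaginary part in $k'$ and ascend in $k''$.

For such a term, write

$$A(k'',k')=A(k'',\mathbf k)\,A(\mathbf k,\bar{\mathbf k})\,A(\bar{\mathbf k},k'),$$

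where the strings of $\mathbf k$ are contiguous and ascending. The outer factors exchange only members of different strings and are regular. The middle factor reverses each string.

If a string has length at least three, begin its reversal with three consecutive members. Their regularized contribution is proportional to

$$(1-P_1)(1-2P_2)(1-P_1)=2\,(1-P_1-P_2+P_1P_2+P_2P_1-P_1P_2P_1).$$

This is a multiple of the antisymmetrizer on three spins, which vanishes for spin 1/2. Only lengths one and two remain.

Each string of length two contributes

$$\lim_{u\to i\kappa}(1+\kappa^2/u^2)\,Y(u)=4ss^\dagger .$$

For two strings whose centres differ by $q$, the factors of (3.5) that connect them multiply to

$$\frac{q^2+\kappa^2}{q^2},\qquad\frac{q^2+9\kappa^2/4}{q^2+\kappa^2/4},\qquad\frac{q^2+4\kappa^2}{q^2}$$

for lengths $(1,1)$, $(1,2)$ and $(2,2)$, respectively. They cancel against the Cauchy determinant in (3.4), which leaves $\prod_a(\kappa\lambda_a)^{-1}$. The resulting constant is $\kappa^N\kappa^{-n}(2\kappa)^{-m}4^m=(2\kappa)^m$.

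Finally, the sum over $k''$ gives $\Psi_{\mathbf k}$ acting on the singlets. Since $Y(u)^\dagger=Y(-\bar u)$, the sum over $k'$ gives the overlap of that same function with $\phi$. This proves (3.3). ∎

Taking $F=1$ gives

$$\|\phi\|^2=\sum_m\frac1{n!\,m!}\int d^nk\,d^mp\;|U_m\phi|^2 . \tag{3.6}$$

The identity extends by density to all square-integrable states. By (2.6) and unitarity, the integrand is symmetric in the $k$'s and in the $p$'s. For normalized $\phi$, it defines a probability law for the numbers and momenta of atoms and pairs.

### C. Long-time limit

**Proposition 2.** As $t\to\infty$, the distribution of $x/2t$ in the state $e^{-iHt}\phi$ converges weakly to that of

$$(k_1,\dots,k_n,p_1,p_1,\dots,p_m,p_m),$$

arranged increasingly, under the law (3.6).

*Proof.* Restrict the variables to increasing $k$'s and increasing $p$'s. Then $U=\bigoplus_mU_m$ is an isometry. Let $h(k,p)$ be smooth and compactly supported where all $n+m$ momenta are distinct.

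The function $U^\dagger h$ is smooth, decreases rapidly and satisfies (2.2). Consequently $e^{-iHt}U^\dagger h=U^\dagger e^{-iEt}h$, with $E=\sum k_j^2+\sum(2p_a^2-\kappa^2/2)$.

Each ordering contributes a free wave packet in the atom positions and pair centres, multiplied by $\prod_ae^{-\kappa r_a/2}$. Here $r_a>0$ is the separation within pair $a$. At large times a free packet concentrates where position divided by $2t$ equals momentum. Thus only the ordering by increasing real momentum retains any norm in $\Omega_N$. In this ordering the pairs are contiguous, and the amplitude has modulus $|h|$ by (2.6).

The normalization (2.5) then gives the limiting density $|h|^2$. Different $m$ and different velocity orders occupy asymptotically disjoint regions and do not interfere. Approximating $U\phi$ by such $h$ proves the claim, since $\|U^\dagger\|\le1$ makes the approximation uniform in time. ∎

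We write $\rho_r(p_1,\dots,p_r)$ for the $r$-point correlation function of the outgoing pairs, that is, their factorial moment density. We abbreviate $\rho=\rho_1$.

## IV. The Pair Operator

Operators that create Bethe eigenstates are familiar from the inverse scattering method [19]. Bound-state versions have been constructed for attractive bosons [20] and proposed for the Hubbard model [21]. The operator below is of this kind. We give it in coordinate space, where its norms can be computed.

Introduce two auxiliary fermion modes $\xi_\uparrow,\xi_\downarrow$, which anticommute with the physical fields $\psi_\sigma$. We call their four-dimensional Fock space the *register*. Let $\nu$ be its occupation number, let $Q_j$ project on $\nu=j$, and put

$$|2\rangle=\xi_\uparrow^\dagger\xi_\downarrow^\dagger|0\rangle,\qquad B(x)=\sum_\sigma\xi_\sigma^\dagger\psi_\sigma(x).$$

For real $p$, define

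$$Z(p)=\sqrt{\frac\kappa{2\pi}}\sum_{j\ge0}\kappa^j\!\int e^{-ip^+x_0-ip^-x_1}\prod_{l=1}^je^{ip^-(y_l-x_{l+1})}\;{:}\langle2|B(x_{j+1})B^\dagger(y_j)\cdots B^\dagger(y_1)B(x_1)B(x_0)|0\rangle{:} \tag{4.1}$$

The integral runs over $x_0<x_1<y_1<x_2<\dots<y_j<x_{j+1}$, and the colons order the physical fields. On $N$ atoms the sum is finite. The operator removes two atoms, preserves support in a given bounded interval, and is bounded on states supported there.

Its matrix elements are obtained by scanning the line from left to right. The register starts in $|0\rangle$ and must end in $|2\rangle$. Three events are possible:

- An incoming atom of spin $\sigma$ is **absorbed**. The register is acted on by $e_\sigma=\xi_\sigma^\dagger(-1)^\nu$.
- An outgoing atom of spin $\sigma$ is **emitted**. The register is acted on by $\kappa\xi_\sigma Q_2$.
- An atom **stays** where it is. This gives the fermionic sign $(-1)^\nu$.

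A history with incoming positions $x$ and outgoing positions $y$ has the additional weight

$$\sqrt{\kappa/2\pi}\;e^{-\kappa\Lambda/2}\,e^{-ip(\sum x-\sum y)},$$

where $\Lambda$ is the total length on which $\nu=1$.

### A. Central theorem

**Theorem 1.** For any list $k$ of $N-2$ momenta and any spin vector $v$,

$$Z(p)^\dagger\,\Psi_kv=\sqrt{\kappa/\pi}\;\Psi_{(k,p^-,p^+)}(v\otimes s), \tag{4.2}$$

as an identity of meromorphic functions of $k$. Consequently, for every normalized initial state of bounded support,

$$\boxed{\;\rho_r(p_1,\dots,p_r)=\|Z(p_r)\cdots Z(p_1)\phi\|^2\;} \tag{4.3}$$

*Proof.* A Galilean boost lets us set $p=0$. It suffices to prove (4.2) for generic $k$.

*Step 1: an intertwining kernel.* For $x\in\Omega_N$ and $y\in\Omega_{N-2}$, merge all coordinates into $z_1<\dots<z_{2N-2}$. Define

$$K(y,x)=\exp\Big[-\frac\kappa2\sum_i(z_{2i}-z_{2i-1})\Big]\,\langle2|\,\text{word}\,|0\rangle .$$

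The word contains $e_\sigma$ for each $x$ and $\xi_\sigma$ for each $y$, with later events on the left. No atom stays in $K$, and the register may become empty again. Extend $K$ antisymmetrically in the incoming atoms and in the outgoing atoms. It vanishes unless all $y$'s lie between the extreme $x$'s.

We claim that, as a distribution,

$$(H_x-H_y+\kappa^2/2)K=0. \tag{4.4}$$

Away from coincidences, every second derivative multiplies $K$ by $\kappa^2/4$. There are two more $x$'s than $y$'s, so (4.4) holds there.

At $x_i=x_j$ the kernel is continuous, because the $e_\sigma$ anticommute. Two consecutive absorptions require an empty register, so their weight is $e^{-\kappa|x_i-x_j|/2}$. This cusp cancels the contact potential. The same holds for two consecutive emissions.

At $x_i=y_l$ we use

$$[\xi_{\sigma'},e_\sigma]=\delta_{\sigma\sigma'}(-1)^\nu. \tag{4.5}$$

The jump of $K$ is therefore, up to a fixed sign, $\delta_{\sigma\sigma'}$ times the kernel with both events deleted. It is independent of their common position. Indeed, when that position crosses another event, the change of $(-1)^\nu$ cancels the sign from antisymmetry.

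Also, $(\partial_{x_i}+\partial_{y_l})K=0$ on both sides of this wall, since consecutive events enter the exponent with opposite signs. The $\delta'$ and $\delta$ terms from $\partial_{x_i}^2$ thus equal those from $\partial_{y_l}^2$. They cancel, which proves (4.4).

Set

$$G(x)=\int_{\Omega_{N-2}}K(y,x)^{\mathsf T}\Psi_k(y)v\,dy .$$

After smearing in $x$, the kernel is continuous and compactly supported in $y$. We may therefore test (4.4) against mollifications of $\Psi_kv$ and pass to the limit. It follows that $G$ satisfies (2.2) and has energy $\sum k_j^2-\kappa^2/2$.

*Step 2: the momenta in $G$.* Performing the integrals writes $G$ as a finite sum of plane waves. The momentum of $x_i$ has the form

$$\sum_{j\in S_i}k_j+i\kappa n_i/2,$$

where the possibly empty sets $S_i$ partition $\{1,\dots,N-2\}$. The $n_i$ are integers, and translation invariance gives $\sum n_i=0$.

For generic $k$, every wave that occurs must have the correct energy identically in $k$. The terms $k_jk_l$ force $|S_i|\le1$. The linear terms force $n_i=0$ whenever $S_i$ is nonempty. The two remaining integers have sum zero and sum of squares two. Every wave in $G$ is thus a reordering of $(k,p^-,p^+)$.

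*Step 3: from $K$ to $Z$.* Apply $\prod_j(\alpha+\kappa/2-\partial_{x_j})$ to $K$ in $\Omega_N$. An absorption $0\to1$ acquires the factor $\alpha$. An absorption $1\to2$ acquires $\alpha+\kappa$. By (4.5), differentiating the jump at $x_j=y_l$ produces an atom that stays, with its sign $(-1)^\nu$.

The coefficient of $\alpha^1$ consists of histories with exactly one transition $0\to1$. In these the register never empties again, and the weight is $\kappa^{1+\text{number of emissions}}$. They are precisely the histories of $Z(0)$.

Hence $Z(0)^\dagger\Psi_kv$ is obtained from $G$ by a symmetric differential operator with constant coefficients. This operator multiplies all reorderings by the same number. So $Z(0)^\dagger\Psi_kv$ also satisfies (2.2) and contains only those reorderings.

All of them can be reached from $(k,p^-,p^+)$ without meeting the pole of $Y$. The function is therefore fixed by the amplitude of this one wave.

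In a contribution to this wave, no outgoing coordinate can be evaluated at $x_{N-1}$ or $x_N$. If the last outgoing atom is emitted, it lies in $(x_{N-1},x_N)$, and its integral does not contribute. If it stays at $x_i$, the occupation there is $i-(N-2)$. We therefore need $i=N-2$ and an empty register.

Since the register cannot refill and empty, the first $N-2$ atoms all stay and the last two are absorbed. The amplitude is $\sqrt{\kappa/2\pi}\;v\otimes\sqrt2\,s$. This proves (4.2).

*Step 4: correlation functions.* With the normalization (2.5), equation (4.2) says

$$(U_m\phi)(k,p_1,\dots,p_m)=\big(U_{m-1}Z(p_m)\phi\big)(k,p_1,\dots,p_{m-1}).$$

By definition,

$$\rho_r=\sum_{m\ge r}\frac1{n!\,(m-r)!}\int|U_m\phi|^2\,d^nk\;dp_{r+1}\cdots dp_m .$$

Use symmetry in the $p$'s and remove the $r$ specified pairs. The remaining sum is (3.6) for $N-2r$ atoms, which gives (4.3). ∎

Since $\rho_r=0$ for $r>N/2$, these functions determine the whole law of the pairs. In particular,

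$$\operatorname{Prob}(m\text{ pairs})=\sum_{r\ge m}\frac{(-1)^{r-m}}{m!\,(r-m)!}\int\rho_r\,d^rp,\qquad\rho_0=1. \tag{4.6}$$

## V. Time Evolution

### A. Two oppositely polarized clouds

Let $\phi_L$ be any normalized state of up spins in a bounded interval. Let $\phi_R$ be any normalized state of down spins in a bounded interval to its right. Atoms within each cloud may overlap arbitrarily. Write $\hat\psi_\sigma(q)=\int e^{-iqx}\psi_\sigma(x)\,dx$.

**Theorem 2.** For the product of these two states,

$$\rho_r=\Big(\frac\kappa{2\pi}\Big)^r\prod_{a<b}\Big(1+\frac{\kappa^2}{(p_a-p_b)^2}\Big)\,\Big\|\prod_a\hat\psi_\uparrow(p_a^+)\phi_L\Big\|^2\,\Big\|\prod_a\hat\psi_\downarrow(p_a^-)\phi_R\Big\|^2 . \tag{5.1}$$

Coincident momenta are understood by continuity.

*Proof.* To end in $|2\rangle$, the register must absorb exactly one atom from the left cloud. This gives $\hat\psi_\uparrow(p^+)$. It must keep that atom, because no up spins remain ahead. On the right cloud it alternately absorbs and emits down spins.

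We show that the resulting operator on the right cloud is $T_p\hat\psi_\downarrow(p^-)$. Here $T_p$ applies to every atom the one-body operator with kernel

$$\delta(y-x)-\kappa\,\theta(x-y)e^{ip^-(y-x)}.$$

In momentum space this multiplies by the phase $t_p(k)=(k-p^+)/(k-p^-)$.

Expand $T_p\hat\psi_\downarrow(p^-)$ in normal order. The term with $j$ jumps removes atoms at $x_1<\dots<x_{j+1}$ and creates atoms at $y_1<\dots<y_j$. Its coefficient is $(-\kappa)^je^{ip^-(\sum y-\sum x)}$ times a determinant. The first row of this determinant consists of ones, and the remaining rows are $\theta(x_i-y_l)$.

The determinant equals one if $x_1<y_1<x_2<\dots<y_j<x_{j+1}$. Otherwise it has two equal rows or a zero row. Cyclically reordering the $j+1$ annihilation operators removes the factor $(-1)^j$, and we recover (4.1). Thus

$$Z(p)(\phi_L\otimes\phi_R)=\pm\sqrt{\kappa/2\pi}\;\hat\psi_\uparrow(p^+)\phi_L\otimes T_p\hat\psi_\downarrow(p^-)\phi_R .$$

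The output again consists of two separated polarized clouds, so we can iterate.

Each step sets one argument of the Fourier transform of the right cloud to $p_a^-$ and multiplies the other arguments by $t_{p_a}$. The result remains entire, because antisymmetry cancels the poles. After $r$ steps the extra scalar factor is

$$\prod_{a<b}t_{p_a}(p_b^-)=\prod_{a<b}\frac{p_b-p_a-i\kappa}{p_b-p_a}.$$

The factors acting on the remaining real momenta are phases. Taking the norm proves (5.1). ∎

For Slater determinants of orthonormal orbitals $f_j$, the two norms are the determinants

$$\det_{a,b}\Big[\sum_j\hat f_j(p_a^\pm)\,\overline{\hat f_j(p_b^\pm)}\Big],$$

with the upper sign for the left cloud. Equations (4.6) and (5.1) then give the full counting statistics explicitly.

As an example, take a spin domain wall with orbitals $f(x-jd)$, where $f$ is normalized and supported in $[0,d]$. The spins are up for $j<0$ and down for $j\ge0$. Let both arrays become semi-infinite. The geometric sums in the two determinants are

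$$\frac1{e^{\kappa d-i(p_a-p_b)d}-1}\qquad\text{and}\qquad\frac1{1-e^{-\kappa d-i(p_a-p_b)d}} .$$

Both are Cauchy kernels, so all correlation functions factorize:

$$\rho_r=\prod_a\rho(p_a)\prod_{a<b}h(p_a-p_b),\qquad\rho(p)=\frac{\kappa\,|\hat f(p^+)\hat f(p^-)|^2}{8\pi\sinh^2(\kappa d/2)}, \tag{5.2}$$

$$h(u)=\Big(1+\frac{\kappa^2}{u^2}\Big)\left[\frac{\sin^2(ud/2)}{\sin^2(ud/2)+\sinh^2(\kappa d/2)}\right]^2 . \tag{5.3}$$

The pair correlation $h$ is independent of the shape of the orbital. It vanishes quadratically at $u=0$ and quartically at every nonzero reciprocal lattice vector.

### B. An array with arbitrary spins

Now let atom $j$ have a normalized orbital $f_j$ and a unit spinor $\chi_j$. The orbitals are supported in disjoint bounded intervals, ordered from left to right. A moving impurity is included by multiplying its orbital by $e^{ik_0x}$.

The Gaussian array of [5], with spacing $d$ and width $\sigma$, differs from such a state by $O(Ne^{-d^2/8\sigma^2})$ in norm. Its probabilities therefore differ by at most that order.

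Define $\Pi_j=|\chi_j\rangle\langle\chi_j|$, $\bar\Pi_j=1-\Pi_j$, and

$$a_j=|\hat f_j(p^+)|^2,\qquad b_j=|\hat f_j(p^-)|^2,$$

$$w_j=\iint_{x<y}f_j(x)\overline{f_j(y)}\,e^{(ip+\kappa/2)(y-x)}\,dx\,dy,\qquad g_j=w_j+\bar w_j .$$

**Theorem 3.** Start from $X_0=0$ and define 2×2 matrices by

$$X_j=X_{j-1}+a_j\Pi_j+\kappa\big(w_j\bar\Pi_jX_{j-1}+\bar w_jX_{j-1}\bar\Pi_j\big)-\kappa g_j\operatorname{tr}(\bar\Pi_jX_{j-1})\,\mathbb 1 . \tag{5.4}$$

Then

$$\rho(p)=\frac\kappa{2\pi}\sum_{j=1}^Nb_j\operatorname{tr}(\bar\Pi_jX_{j-1}). \tag{5.5}$$

*Proof.* We evaluate $\|Z(p)\phi\|^2$ by the transfer method for continuous matrix product states [22]. Absorb $e^{-ipx}$ into the orbitals.

The norm is a sum over a ket history and a bra history with the same outgoing atoms. Let $R(z)$ be the 4×4 matrix obtained by summing $|\text{ket register}\rangle\langle\text{bra register}|$ over everything to the left of $z$. The factor $e^{-\kappa\Lambda/2}$ and the emissions common to both histories give

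$$\frac{dR}{dz}=-\frac\kappa2(Q_1R+RQ_1)+\kappa^2\sum_\sigma\xi_\sigma Q_2RQ_2\xi_\sigma^\dagger. \tag{5.6}$$

The eigenmatrices that we need are:

- $R_0=|0\rangle\langle0|$ and $R_2=Q_2+\kappa Q_1$, with eigenvalue $0$.
- Any matrix $X$ on the $\nu=1$ subspace, with eigenvalue $-\kappa$.
- $|v\rangle\langle0|$, $|2\rangle\langle v|$ and their adjoints, for $v$ in that subspace, with eigenvalue $-\kappa/2$.

Between orbitals the ket and bra occupations agree, so

$$R=R_0+e^{-\kappa z}X+\eta R_2 .$$

At the end of the scan, $\rho=\kappa\eta/2\pi$.

Consider one atom, with orbital $f$ and spinor $\chi$. It may stay at the same point in both histories. The two signs then cancel, and $\int|f|^2=1$, so this alternative reproduces the evolution (5.6).

Otherwise the atom takes part in one ket event at $x$ and one bra event at $y$. In the ket event it is either absorbed, or it stays while the bra emits an atom at the same point. The bra event is analogous. They act as $f(x)\mathcal B$ and $\overline{f(y)}\,\mathcal C$, where

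$$\mathcal BR=eR+(-1)^\nu RD^\dagger,\qquad\mathcal CR=Re^\dagger+DR(-1)^\nu,$$

$$e=\sum_\sigma\chi_\sigma e_\sigma,\qquad D=\kappa\sum_\sigma\bar\chi_\sigma\xi_\sigma Q_2 .$$

Choose the phase of the orthogonal spinor $\chi^\perp$ so that

$$e|0\rangle=|\chi\rangle,\qquad e|\chi\rangle=0,\qquad e|\chi^\perp\rangle=-|2\rangle,\qquad D|2\rangle=\kappa|\chi^\perp\rangle .$$

Direct multiplication gives

$$\mathcal BR_0=|\chi\rangle\langle0|,\qquad\mathcal BX=-|2\rangle\langle\chi^\perp|X,\qquad\mathcal BR_2=0,$$

$$\mathcal C\mathcal BR_0=\Pi,\qquad\mathcal C\mathcal BX=\operatorname{tr}(\bar\Pi X)R_2+\kappa\big[\bar\Pi X-\operatorname{tr}(\bar\Pi X)Q_1\big].$$

For the opposite order, $\mathcal B\mathcal C$, replace the matrix $\bar\Pi X$ by $X\bar\Pi$. Also $\mathcal CR_2=0$.

Propagation with (5.6) supplies the factors

$$e^{\kappa(x+y)/2}\quad(R_0\to X),\qquad e^{-\kappa(x+y)/2}\quad(X\to R_2),\qquad e^{\kappa|x-y|/2}\quad(X\to X).$$

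Integrating against $f(x)\overline{f(y)}$ gives $a$ for the first transition and $b$ for the second. For the third it gives $w$ or $\bar w$, according to the order of the events. This is (5.4), together with $\eta_j=\eta_{j-1}+b_j\operatorname{tr}(\bar\Pi_jX_{j-1})$. ∎

If every spin is up or down, $X_j$ is diagonal. The step at $j$ adds $a_j-\kappa g_jX^{-\sigma_j}$ to the entry $X^{\sigma_j}$. Solving the recursion gives

$$\boxed{\;\rho(p)=\frac\kappa{2\pi}\sum_{r\ge2}(-\kappa)^{r-2}\sum_{\substack{j_1<\dots<j_r\\ \sigma_{j_l}\ne\sigma_{j_{l+1}}}}a_{j_1}\,g_{j_2}\cdots g_{j_{r-1}}\,b_{j_r}\;} \tag{5.7}$$

The sum runs over the subsequences of the array in which the spin alternates.

### C. One impurity and infinite arrays

For one down spin at site $\beta$, equation (5.7) has only three types of terms:

$$\rho(p)=\frac\kappa{2\pi}\Big[b_\beta\sum_{i<\beta}a_i+a_\beta\sum_{j>\beta}b_j-\kappa g_\beta\sum_{i<\beta}a_i\sum_{j>\beta}b_j\Big]. \tag{5.8}$$

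Its integral is the exact probability that the impurity leaves in a pair. For a regular array, the first two terms contain the geometric sums found at leading order in [5]. The third couples the atoms on the two sides of the impurity.

Next take $f_j(x)=f(x-jd)$, with $f$ supported in $[0,d]$. Then

$$a_j=e^{\kappa jd}a,\qquad b_j=e^{-\kappa jd}b,\qquad g_j=g,$$

where $a,b,g$ are computed from $f$. Put $\epsilon=e^{\kappa d}-1$. The Schur test gives

$$\kappa|g|\le\kappa\sup_{x\in[0,d]}\int_0^de^{\kappa|x-y|/2}\,dy=2(e^{\kappa d/2}-1)<\epsilon .$$

For fixed $j_1$, summing $e^{-\kappa d(j_{l+1}-j_l)}$ over the length of one step gives at most $1/\epsilon$. The series (5.7) therefore converges absolutely, uniformly in the spin pattern, and we may take $N\to\infty$ term by term.

In the Néel state all steps have odd length. Each sums to $1/(2\sinh\kappa d)$, so

$$\lim_{N\to\infty}\frac{\rho(p)}N=\frac\kappa{2\pi}\,\frac{|\hat f(p^+)\hat f(p^-)|^2}{2\sinh\kappa d+\kappa g(p)}. \tag{5.9}$$

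For independent random spins with down-spin probability $u$, put $\tau=u(1-u)$. A given subsequence of length $r$ alternates with probability $2\tau^{r/2}$ for even $r$ and $\tau^{(r-1)/2}$ for odd $r$. The density averaged over spins obeys

$$\lim_{N\to\infty}\frac{\overline{\rho(p)}}N=\frac\kappa{2\pi}\,|\hat f(p^+)\hat f(p^-)|^2\,\frac{\tau\,(2\epsilon-\kappa g)}{\epsilon^2-\tau\kappa^2g^2}. \tag{5.10}$$

The weak-coupling and thermodynamic limits do not commute. At fixed $N$, the density (5.7) vanishes as $\kappa\to0$. In contrast, (5.9) tends to

$$\frac{|\hat f(p)|^4}{2\pi\,(2d+|\hat f(p)|^2)} .$$

A finite fraction of the atoms of an infinite Néel array thus leaves in pairs, however weak the attraction.

### D. Unpaired atoms

Let $\rho_u(k)$ be the momentum density of the outgoing unpaired atoms. Let $n_0(k)$ be the initial momentum distribution, summed over spin and normalized to $N$.

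**Theorem 4.** Suppose the initial state is a product of fully polarized clusters in disjoint bounded intervals, each with a definite number of atoms. This includes all finite systems of Sections V A and V B. Then $\rho$ extends to an entire function, and

$$\rho_u(k)=n_0(k)-\rho(k+i\kappa/2)-\rho(k-i\kappa/2). \tag{5.11}$$

*Proof.* First take a smooth state compactly supported in $\Omega_N$. Insert $F=\sum_le^{-i\zeta k_l}$, with $\zeta\ge0$, in (3.3), and take the scalar product with $\phi$. The right side is

$$\hat\rho_u(\zeta)+2\cosh(\kappa\zeta/2)\,\hat\rho(\zeta).$$

On the left side, each term of $F$ subtracts $\zeta$ from one coordinate in (3.2).

Suppose an ordering places an index from a later cluster among the positions of the first cluster. The first such index $i$ crosses only smaller indices. Hence $y_i\le x_{\pi(i)}$, which lies in the first interval. But $\phi(y)$ requires $y_i$ to lie in a later interval, so the term vanishes.

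Repeating the argument shows that only reorderings within clusters survive. On these, $Y=-1$, since each cluster is polarized. The left side therefore has its free-fermion value $\hat n_0(\zeta)$.

Complex conjugation covers $\zeta<0$. Density removes the smoothness assumption, since both sides are bounded quadratic forms for fixed $\zeta$.

By (4.1) and (4.3), $\rho$ is entire of exponential type. It is also integrable on the real axis, so $\hat\rho$ has compact support. Fourier inversion now gives (5.11). ∎

By Proposition 2, the total density seen after a long flight, expressed in the variable $k=x/2t$, is

$$\rho_u(k)+2\rho(k)=n_0(k)+2\rho(k)-2\operatorname{Re}\rho(k+i\kappa/2). \tag{5.12}$$

For these initial states, the entire departure from free expansion is determined by the pair density.

## VI. Conclusions

We have evaluated the bound-state sector of the Yudson representation for the attractive Gaudin-Yang model. Only singlet pairs carry weight. Their complete distribution is given by (4.3) for any initial state of bounded support. This reduces to the product formula (5.1) for two polarized clouds. For arrays, it gives the exact densities (5.5) and (5.11) with any number of impurities and at any coupling.

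The results concern the long-time limit. We have not obtained finite-time profiles or resolved the unpaired atoms by spin. For general spin patterns, the correlations of two or more pairs are given by (4.3), but we have not reduced them to a small recursion. Extending the construction to more spin components, where larger bound states exist, is a natural next step.
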